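\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\mass}{\mathrm{mass}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
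\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}

\title[Mazur's congruence over totally real fields]{Mazur's Eisenstein congruence over totally real fields via R\'edei symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazur determined the prime levels at which a weight two newform over $\Q$ is Eisenstein modulo $p$. We solve the same problem over an arbitrary totally real field $F$, for every $p$ outside an explicit finite set. The norm of the level $\q$ must be $\pm1$ modulo $p$. For one of the two signs a congruence always exists. For the other, existence is governed by an alternating form on the units of $F$, whose values are R\'edei symbols at $\q$. We extend the criterion to a class of squarefree levels and compute the density of the levels that occur.
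\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}
We determine the prime levels at which a Hilbert newform of parallel weight $2$ and trivial character is congruent to the Eisenstein series modulo $p$. Over $\Q$, and for $p\geq5$, Mazur \cite[Prop.\ II.9.7]{Maz} proved that these are the primes $q\equiv1\pmod p$. Over a totally real field $F$, Martin \cite{Mar} and Martin--Wakatsuki \cite[\S8]{MW} produced such newforms whenever $p$ divides a suitable Eichler mass. To our knowledge, no necessary and sufficient condition was known for any $F\neq\Q$.

The levels found by the mass formula turn out not to be the only ones, and the others are not described by congruence conditions on their norms. They are detected by an alternating form $\langle\ ,\ \rangle_\q$, which records the Frobenius at $\q$ in certain Heisenberg extensions of $F(\mu_p)$. It is defined on
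\[
E_\q=\ker\big(\cO_F^\times\otimes\F_p\to F_\q^\times\otimes\F_p\big).
\]

\begin{thm}\label{thm: prime}
Let $p\geq5$ be a prime that does not divide the discriminant of $F$, the class number of $F$, or the numerator of $\zeta_F(-1)$. Let $\q$ be a prime of $F$. A newform of weight $2$ and level $\Gamma_0(\q)$ that is Eisenstein modulo $p$ exists if and only if
\begin{enumerate}[label=(\roman*)]
\item $\N\q\equiv1\pmod p$ and every unit of $F$ is a $p$th power modulo $\q$, or
\item $\N\q\equiv\pm1\pmod p$ and the form $\langle\ ,\ \rangle_\q$ on $E_\q$ has a non-zero radical.
\end{enumerate}
This holds for every $\q$ with $\N\q\equiv-(-1)^{[F:\Q]}\pmod p$. Among the $\q$ with $\N\q\equiv(-1)^{[F:\Q]}\pmod p$, it holds with relative density
\[
1-\prod_{\substack{0<j<[F:\Q]\\ j\text{ odd}}}(1-p^{-j}).
\]
\end{thm}

An alternating form on a space of odd dimension always has a radical, and this accounts for the congruences that come from the mass formula. In even dimension, (ii) is the vanishing of a Pfaffian. When $F=\Q$, every $p\geq 5$ is allowed and $\cO_F^\times\otimes\F_p=0$, so we recover Mazur's criterion.

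\subsubsection{Limits of the result}
We do not treat the finitely many primes $p$ excluded in Theorem \ref{thm: prime}. Mazur also found the exact index of the Eisenstein ideal, whereas we only decide whether $p$ divides it.

\subsection{Setup}
Fix an embedding $\overline\Q\hookrightarrow\overline\Q_p$. A \emph{newform} is a cuspidal Hilbert newform over $F$ of parallel weight $2$ and trivial central character. It is \emph{Eisenstein} if $a_v(f)\equiv1+\N v$ modulo the maximal ideal of $\overline\Z_p$ for almost all primes $v$.

Even for Theorem \ref{thm: prime} we have to pass through composite levels, so we allow them from the start.

\begin{assump}\label{assump}
The following hold throughout the paper.
\begin{enumerate}
\item $p\geq5$ is unramified in $F$, and divides neither the class number $h_F$ nor the numerator of $\zeta_F(-1)$.
\item $\n$ is a squarefree ideal, possibly $(1)$, with $\N v\not\equiv0,1\pmod p$ for all $v\mid\n$.
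\item $\q\nmid\n$ is a prime with $\N\q\equiv\ep\pmod p$, where $\ep=\pm1$.
\end{enumerate}
\end{assump}

Put $E(\n)=\cO_F[1/\n]^\times\otimes\F_p$. Its dimension is
\[
r=[F:\Q]-1+\#\{v\mid\n\}.
\]
Let $E(\n)_\q$ be the subspace of elements that are $p$th powers in $F_\q$. It is all of $E(\n)$ if $\ep=-1$, and has codimension at most one if $\ep=1$.

Let $u,w\in E(\n)_\q$, and choose Kummer cocycles $\kappa_u,\kappa_w$ that vanish on a decomposition group at $\q$. Under Assumption \ref{assump}, there is a cochain $\Phi$, unramified outside $p\n$, whose coboundary is $\kappa_u\smile\kappa_w$. We set
\[
\langle u,w\rangle_\q=\Phi(\mathrm{Frob}_\q)\in\F_p.
\]
This is a version for odd $p$ of R\'edei's triple symbol \cite{Red}. We check in \S\ref{subsec: symbol} that it is well defined and alternating.

\begin{defn}\label{defn: degenerate}
The pair $(\q,\n)$ is \emph{split} if $\ep=1$ and $E(\n)_\q=E(\n)$. It is \emph{degenerate} if it is split or if $\langle\ ,\ \rangle_\q$ has a non-zero radical on $E(\n)_\q$.
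\end{defn}

\subsection{Main results: a criterion for congruence}

\begin{thm}\label{thm: main}
There is an Eisenstein newform $f$ of level $\q\n$ with $a_v(f)=1$ for all $v\mid\n$ if and only if $(\q,\n)$ is degenerate. Any such $f$ has $a_\q(f)=\ep$.
\end{thm}

The condition $a_v(f)=1$ is automatic unless $\N v\equiv-1\pmod p$. Theorem \ref{thm: prime} follows from the case $\n=(1)$, together with Proposition \ref{prop: C}(1), which excludes $\N\q\not\equiv\pm1$, and Theorem \ref{thm: density}, which gives the densities. In small degree it reads as follows.

\begin{cor}
Let $p$ be as in Theorem \ref{thm: prime}.
\begin{enumerate}
\item Let $F$ be real quadratic with fundamental unit $u$. An Eisenstein newform of prime level $\q$ exists if and only if either $\N\q\equiv-1\pmod p$, or $\N\q\equiv1\pmod p$ and $u$ is a $p$th power modulo $\q$.
\item Let $F$ be cubic with fundamental units $u,w$. An Eisenstein newform of prime level $\q$ exists if and only if either $\N\q\equiv1\pmod p$, or $\N\q\equiv-1\pmod p$ and $\langle u,w\rangle_\q=0$.
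\end{enumerate}
\end{cor}

\begin{eg}
Let $F=\Q(\sqrt5)$ and $u=(1+\sqrt5)/2$. Since $\zeta_F(-1)=1/30$, every $p\geq7$ is allowed. If $q\equiv1\pmod p$ is inert in $F$, then $u^{q+1}\equiv-1\pmod q$, so $u$ is a $p$th power modulo $q$. The congruence that the corollary predicts is supplied by the base change of Mazur's newform of level $q$. In contrast, let $p=7$ and let $\q$ be the prime of norm $71$ with $u\equiv9$. Then $u^{10}\equiv32\not\equiv1$, so there is no congruence at level $\q$, although $7\mid\N\q-1$.
\end{eg}

\subsubsection{Relation to earlier work}
For $F=\Q$ and $\n$ prime, Theorem \ref{thm: main} is due to Ribet; see Yoo \cite[\S2.3]{Yoo}. When $\ep=(-1)^r$, existence is given by the mass formula argument of \cite{Mar,MW}, and over $\Q$ by \cite{Yoo}. Our contribution is the case $\ep=-(-1)^r$, where \cite{Yoo} has sufficient conditions for $F=\Q$. Eisenstein congruences for Hilbert modular forms have also been constructed by Hirano \cite{Hir}, under additional hypotheses, and by Fretwell--Roberts \cite{FR}, in higher weight.

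\subsubsection{Method}
We study the Galois representation over the Eisenstein Hecke algebra $\T$ through its generalized matrix algebra, as in \cite[\S1]{BC}. Each non-zero functional on $I/\m I$, where $I$ is the Eisenstein ideal and $\m$ the maximal ideal, yields a non-zero class $u\in E(\n)_\q$ when the pair is not split. A reciprocity law for a triple Massey product places $u$ in the radical. Massey products were brought to the Eisenstein ideal in \cite{WWE}. The cochain $\delta$ of \S\ref{subsec: cochains}, and the technique of testing a Massey product built from it against local invariants, are those of Hsu--Wake--Wang-Erickson \cite[\S4.2, \S6.2]{HWWE}.

For the converse, suppose that $(\q,\n)$ is degenerate and that no newform exists. We add a prime $\ell$ to the level, chosen so that the radical at level $\q\n\ell$ consists of classes unramified at $\ell$. Comparing the component groups of a Shimura curve at $\q$ and at $\ell$ shows that the monodromy at $\ell$ generates $I$. This produces a class in the radical that is ramified at $\ell$, a contradiction. The use of orders of component groups to detect generators of $I$ goes back to Ribet's argument in \cite[\S4]{Yoo}. No modularity lifting theorem is needed.

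\subsection{Organization of the paper}
Section \ref{sec: recall} states the results that we cite. Section \ref{sec: arithmetic} constructs the symbol and the auxiliary prime. Section \ref{sec: GMA} describes the Galois representation over $\T$. The two directions of Theorem \ref{thm: main} are proved in Sections \ref{sec: necessary} and \ref{sec: sufficient}. Section \ref{sec: density} computes densities.

\subsection{Notation and conventions}
For each prime $v$ of $F$, fix a decomposition group $G_v\subset G_F$ and an arithmetic Frobenius $\sigma_v\in G_v$. For $v\nmid p$, let $\gamma_v$ be an element of inertia that generates its maximal pro-$p$ quotient. Fix a complex conjugation $\tau$.

Let $\chi$ be the $p$-adic cyclotomic character and $\omega$ its reduction. Since $p$ is unramified in $F$, the character $\omega$ has order $p-1\geq4$, even on inertia at any $v\mid p$. In particular, $\zeta_F(-1)$ is $p$-integral, hence a $p$-adic unit. We write $\F_p(i)$ for $\F_p$ with the action $\omega^i$, and identify $\F_p(1)$ with $\mu_p$.

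Let $\Sigma$ be the set of places dividing $p\n\infty$. For a set of places $S$, let $G_S$ be the Galois group of the maximal extension of $F$ unramified outside $S$. For continuous $1$-cochains,
\[
\partial x(g,h)=g\,x(h)-x(gh)+x(g),\qquad (x\smile y)(g,h)=x(g)\cdot g\,y(h).
\]
Finally, $t=\ord_p(\N\q-\ep)\geq1$.

\section{Recollection of Hilbert modular forms and Shimura curves}\label{sec: recall}

This section collects known results, along with two formal consequences of them.

\subsection{Galois representations}\label{subsec: galois}
A newform $f$ has an irreducible representation $\rho_f:G_F\to\GL_2(\overline\Q_p)$ of determinant $\chi$. At primes $v$ dividing neither $p$ nor the level, it is unramified and $\Tr\rho_f(\sigma_v)=a_v(f)$. Suppose that the level is squarefree. Local-global compatibility \cite{Car2,Tay,Ski} gives the following.
\begin{enumerate}[label=(G\arabic*)]
\item If $v$ divides the level, then $a_v(f)=\pm1$ and $\rho_f|_{G_v}\simeq\eta\otimes\sm{\chi}{*}{0}{1}$, where $\eta$ is unramified with $\eta(\sigma_v)=a_v(f)$. If also $v\nmid p$, then $\rho_f(\gamma_v)\neq1$.
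\item If $v\mid p$ does not divide the level, then $\rho_f|_{G_v}$ is crystalline with Hodge--Tate weights $0$ and $1$. By \cite{Bre}, every stable $\Z_p$-lattice in a finite sum of such representations is the Tate module of a $p$-divisible group.
\end{enumerate}

Now let $f$ be Eisenstein, so that the semisimplified reduction of $\rho_f$ is $\omega\oplus1$. In (G1), this forces $a_v(f)=1$ unless $\N v\equiv-1\pmod p$. In (G2), the trivial constituent is \'etale by Raynaud's theorem \cite[\S3.3]{Ray}, so the $p$-divisible group has a non-zero \'etale quotient. In either case we conclude:
\begin{enumerate}[label=(G\arabic*),start=3]
\item For $v\mid p$, the representation $\rho_f|_{G_v}$ has a one-dimensional quotient that is unramified and residually trivial.
\end{enumerate}

\subsection{Definite quaternion algebras}
Let $\cH$ be the polynomial ring over $\Z_p$ in the operators $U_v$ for $v\mid\n$ and $T_v$ for $v$ outside a finite set. This set contains the primes dividing $p$ and all levels under discussion. Let $\mathcal I\subset\cH$ be generated by the $U_v-1$ and the $T_v-1-\N v$. A subscript $\mathrm{Eis}$ denotes localization at $(p,\mathcal I)$.

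Let $\fd\fe$ be squarefree with $\n\mid\fd$. Suppose that there is a totally definite quaternion algebra $D$ over $F$ of discriminant $\fd$, and let $\mathcal R$ be an Eichler order of level $\fe$. Put
\[
Y=Y(\fd,\fe)=D^\times\backslash\widehat D^\times/\widehat F^\times\widehat{\mathcal R}^\times .
\]
For $y\in Y$, let $w_y$ be the order of its stabilizer in $D^\times/F^\times$. It is prime to $p$, because $[F(\mu_p):F]>2$. Eichler's mass formula (see \cite[\S1]{Mar}, divided by $h_F$ to account for the center) is
\begin{equation}\label{eq: mass}
\mass(Y):=\sum_{y\in Y}w_y^{-1}=2^{1-[F:\Q]}\,|\zeta_F(-1)|\prod_{v\mid\fd}(\N v-1)\prod_{v\mid\fe}(\N v+1).
\end{equation}

The ring $\cH$ acts on $\Z_p[Y]$, with $U_v$ acting through a uniformizer of $D_v$. The action is self-adjoint for the perfect pairing in which the $y$ are orthogonal and $(y,y)=w_y$. Let $\Z_p[Y]^0$ be the kernel of the degree map $\Z_p[Y]\to\Z_p=\cH/\mathcal I$.

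By the Jacquet--Langlands correspondence, the eigensystems in $\Z_p[Y]^0\otimes\overline\Q_p$ are of two kinds. The first are those of the newforms whose level divides $\fd\fe$ and is divisible by $\fd$, with $U_v$ acting by $a_v(f)$. The second are $T_v\mapsto\psi(v)(1+\N v)$ for non-trivial quadratic characters $\psi$ of the narrow class group $\mathrm{Cl}^+$. Those of the second kind do not survive Eisenstein localization, since $\psi\oplus\psi\omega\not\simeq1\oplus\omega$.

\begin{lem}\label{lem: disc}
Let $M^0=\Z_p[Y]^0$. The cokernel of the map $M^0\to\Hom(M^0,\Z_p)$ given by the pairing is isomorphic to $\Z_p/\mass(Y)$ and is killed by $\mathcal I$.
\end{lem}

\begin{proof}
Pairing with $e=\sum w_y^{-1}y$ is the degree map. Hence $\Hom(M^0,\Z_p)=\Z_p[Y]/\Z_pe$, and the degree identifies the cokernel with $\Z_p/\deg(e)$.
\end{proof}

\subsection{Shimura curves}\label{subsec: curves}
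Suppose instead that the quaternion algebra $D$ of discriminant $\fd$ is split at exactly one real place. Let $X(\fd,\fe)$ be the projective Shimura curve over $F$ of level $\widehat F^\times\widehat{\mathcal R}^\times$, and let $J=\mathrm{Pic}^0X(\fd,\fe)$. By \cite{Car2}, $T_pJ\otimes\overline\Q_p$ is a sum of the $\rho_f$ for the newforms $f$ whose level divides $\fd\fe$ and is divisible by $\fd$. Those of level exactly $\fd\fe$ occur once.

The bad reduction is described by work of Carayol \cite{Car1} and by \v Cerednik--Drinfeld uniformization. See \cite[\S1]{Nek} for the following form of the result, and also \cite[\S3]{Raj}.

\begin{prop}\label{prop: graph}
Let $v\mid\fd\fe$. The curve $X(\fd,\fe)$ has a semistable model at $v$ whose geometric special fiber has a bipartite dual graph, with edge set $Y$ and vertex set two copies of $Y'$, where
\begin{enumerate}
\item $Y=Y(\fd v,\fe/v)$ and $Y'=\mathrm{Cl}^+/2\mathrm{Cl}^+$, if $v\mid\fe$;
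\item $Y=Y(\fd/v,\fe v)$ and $Y'=Y(\fd/v,\fe)$, if $v\mid\fd$.
\end{enumerate}
The node $y\in Y$ has thickness $w_y$. These identifications respect the Hecke operators away from $v$.
\end{prop}

\begin{lem}\label{lem: components}
Let $V=(T_pJ)_{\mathrm{Eis}}$, and let $v\mid\fd\fe$ be prime to $p\n$. If $v\mid\fd$, assume that $\Z_p[Y']^0_{\mathrm{Eis}}=0$. Then
\[
\big(V/(\gamma_v-1)V\big)_\tors\cong\Z_p/\mass(Y),
\]
and this module is killed by $\mathcal I$.
\end{lem}

\begin{proof}
Let $\cX=\ker(\Z_p[Y]\to\Z_p[Y']^2)$ be the first homology of the dual graph. By Grothendieck's monodromy theorem and the Picard--Lefschetz formula \cite[\S\S9--12]{SGA}, $\gamma_v-1$ is, up to a unit, a composite
\[
T_pJ\twoheadrightarrow\cX\to\Hom(\cX,\Z_p)\hookrightarrow T_pJ.
\]
The last map has torsion-free cokernel, and the middle one is induced by the pairing on $\Z_p[Y]$. So the module in question is the Eisenstein localization of the cokernel of the middle map.

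We have $\Z_p[Y']^0_{\mathrm{Eis}}=0$. In case (2) this is assumed, and in case (1) only the quadratic characters $\psi$ contribute. Therefore $\cX_{\mathrm{Eis}}=\Z_p[Y]^0_{\mathrm{Eis}}$, and Lemma \ref{lem: disc} applies.
\end{proof}

\section{Arithmetic preliminaries}\label{sec: arithmetic}

Here we construct the symbol and study how its radical changes when a prime is added to $\n$. Modular forms play no role in this section.

\subsection{Vanishing of cohomology}

\begin{lem}\label{lem: vanishing}
We have $H^i(G_\Sigma,\F_p(2))=0$ for $i=0,1,2$. Moreover, a class in $H^1(G_\Sigma,\F_p(-1))$ that is trivial at every $v\mid p\n$ is zero.
\end{lem}

\begin{proof}
By Tate \cite{Tat}, $H^2(G_\Sigma,\F_p(2))\cong K_2(\cO_F[1/p\n])/p$. The group $K_2(\cO_F[1/p\n])$ contains $K_2(\cO_F)$ with index $\prod_{v\mid p\n}(\N v-1)$, which is prime to $p$. The order of $K_2(\cO_F)$ is prime to $p$ by the odd part of the Birch--Tate conjecture, proved by Wiles \cite{Wil}. Thus $H^2=0$. Also $H^0=0$ because $\omega^2\neq1$. The global Euler characteristic of the totally even module $\F_p(2)$ is zero, so $H^1=0$.

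By Poitou--Tate duality \cite[\S8.6]{NSW}, the group of classes in the last assertion is dual to a subgroup of $H^2(G_\Sigma,\F_p(2))$.
\end{proof}

Since $p\nmid h_F$, we have
\begin{equation}\label{eq: E}
E(\n)=\{u\in F^\times\otimes\F_p:\ord_v(u)=0\text{ in }\F_p\text{ for all }v\nmid\n\}.
\end{equation}

\subsection{The symbol}\label{subsec: symbol}
Each $u\in E(\n)_\q$ has a Kummer cocycle $\kappa_u\in Z^1(G_\Sigma,\F_p(1))$ that vanishes on $G_\q$. By Lemma \ref{lem: vanishing}, for $u,w\in E(\n)_\q$ there is a cochain $\Phi_{u,w}\in C^1(G_\Sigma,\F_p(2))$ with
\[
\partial\Phi_{u,w}=\kappa_u\smile\kappa_w .
\]
As $\omega^2$ is trivial on $G_\q$, the restriction $\Phi_{u,w}|_{G_\q}$ is an unramified homomorphism.

\begin{lem}\label{lem: symbol}
The value $\langle u,w\rangle_\q=\Phi_{u,w}(\sigma_\q)$ is independent of $\kappa_u$, $\kappa_w$ and $\Phi_{u,w}$. It is bilinear and alternating, and it does not change when $\n$ is enlarged subject to Assumption \ref{assump}.
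\end{lem}

\begin{proof}
By Lemma \ref{lem: vanishing}, $\Phi_{u,w}$ is unique up to a coboundary, and coboundaries in $\F_p(2)$ vanish on $G_\q$. If we add $\partial x$ to $\kappa_u$, with $x\in\F_p(1)$, then we may add $x\smile\kappa_w$ to $\Phi_{u,w}$. If we add $\partial x$ to $\kappa_w$, then we may subtract $\kappa_u\smile x$. Both corrections vanish on $G_\q$. Bilinearity and compatibility with enlarging $\n$ follow. Finally, we may take $\Phi_{u,u}=-\kappa_u^2/2$, which vanishes on $G_\q$.
\end{proof}

\begin{rem}
If $u$ and $w$ are independent, then the representation
\[
\begin{pmatrix}\omega^2&\omega\kappa_u&-\Phi_{u,w}\\0&\omega&\kappa_w\\0&0&1\end{pmatrix}
\]
cuts out a Heisenberg extension of $F(\mu_p)$ of degree $p^3$. The symbol vanishes exactly when the primes of $F(\mu_p)$ above $\q$ split completely in it.
\end{rem}

\subsection{An auxiliary prime}
Call a prime $\ell\nmid\q\n$ \emph{good} if $\N\ell\not\equiv0,\pm1\pmod p$. Multiplying $\n$ by good primes preserves Assumption \ref{assump}.

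\begin{lem}\label{lem: PT}
Let $w\in E(\n)_\q$ be non-zero. There are a squarefree product $Q$ of good primes and an element $\pi\in E(\n Q)_\q$ such that $\langle w,\pi\rangle_\q\neq0$.
\end{lem}

\begin{proof}
Let $M=\F_p^2$ with the action $\sm{\omega^2}{\omega\kappa_w}{0}{\omega}$. A cocycle with values in $M$ is a pair $(\Theta,\kappa)$, where $\kappa$ is a cocycle in $\F_p(1)$ and $\partial\Theta=-\kappa_w\smile\kappa$. The dual $M^*=\Hom(M,\mu_p)$ is a non-split extension of $\F_p(-1)$ by $\F_p$, so every non-zero submodule of $M^*$ contains the line $\F_p$.

We claim that each non-zero $x\in H^1(G_{\Sigma\cup\{\q\}},M^*)$ is non-zero at some good prime. Let $L=F(\mu_p,w^{1/p})$ and $P=\Gal(L/F(\mu_p))\cong\F_p(1)$. The norm of $P$ kills $M^*$, so
\[
H^1(P,M^*)\cong\Hom(P,\F_p(-1))\cong\F_p(-2).
\]
This has no invariants under $\Gal(F(\mu_p)/F)$, so $H^1(\Gal(L/F),M^*)=0$. Hence $x(G_L)$ is a non-zero submodule of $M^*$, and it contains $\F_p$.

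Choose $g$ with $\omega(g)\neq\pm1$. Then $(g-1)M^*$ is a line different from $\F_p$. For $h\in G_L$ we have $x(hg)=x(h)+x(g)$, so we can arrange that $x(hg)\notin(hg-1)M^*$. Chebotarev's theorem now proves the claim.

Choose such a prime for each of the finitely many $x$. Let $Q$ be the product of the distinct primes chosen, and let $S=\Sigma\cup\{v\mid\q Q\}$. A class in $H^1(G_S,M^*)$ that is trivial at all $\ell\mid Q$ is unramified there, and so is zero. By Poitou--Tate duality, the map
\[
H^1(G_S,M)\to\bigoplus_{v\in\Sigma\cup\{\q\}}H^1(G_v,M)
\]
is surjective.

On $G_\q$ we have $M=\F_p\oplus\F_p(1)$. So there is a cocycle $(\Theta,\kappa)$ whose class is trivial at every $v\in\Sigma$, such that $\kappa|_{G_\q}=0$ and $\Theta|_{G_\q}$ is a non-zero unramified homomorphism. This cocycle is unramified at $\q$. By \eqref{eq: E}, $\kappa$ is a Kummer cocycle of some $\pi\in E(\n Q)_\q$. Then $\langle w,\pi\rangle_\q=-\Theta(\sigma_\q)\neq0$.
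\end{proof}

\begin{prop}\label{prop: aux}
If $(\q,\n)$ is degenerate, then there is a good prime $\ell$ such that $(\q,\n\ell)$ is not split and the radical of $E(\n\ell)_\q$ is contained in $E(\n)$.
\end{prop}

\begin{proof}
For a good prime $\ell$, let $\pi_\ell$ generate $\ell^{h_F}$. Then $E(\n\ell)=E(\n)\oplus\F_p\pi_\ell$.

Suppose that $(\q,\n)$ is split. All units are then $p$th powers modulo $\q$. By class field theory, there is a cyclic extension of $F$ of degree $p$ and conductor $\q$ in which $\ell$ splits exactly when $\pi_\ell$ is a $p$th power modulo $\q$. It is linearly disjoint from $F(\mu_p)$, so some good prime $\ell$ is inert in it. For this prime, $E(\n\ell)_\q=E(\n)$, which gives both assertions.

Suppose that $(\q,\n)$ is not split. Then no $(\q,\n\ell)$ is split, and after modifying $\pi_\ell$ by an element of $E(\n)$ we may assume that $\pi_\ell\in E(\n\ell)_\q$. Let $w\neq0$ lie in the radical of $E(\n)_\q$, and take $Q$ as in Lemma \ref{lem: PT}. The space $E(\n Q)_\q$ is spanned by $E(\n)_\q$ and the $\pi_\ell$ for $\ell\mid Q$. So $\langle w,\pi_\ell\rangle_\q\neq0$ for some $\ell\mid Q$. The orthogonal complement of $w$ in $E(\n\ell)_\q$ is then $E(\n)_\q$, and it contains the radical.
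\end{proof}

\section{The Galois representation over the Hecke algebra}\label{sec: GMA}

Let $\cF$ be a non-empty set of Eisenstein newforms of a common squarefree level, with $a_v(f)=1$ for all $v\mid\n$ and $f\in\cF$. We assume that the level is $\q\n$, or else that its prime-to-$p$ part is $\n$. We first rule out the second possibility, and then find a convenient basis in the first.

\subsection{Matrix coordinates}
Let $\T\subset\prod_{f\in\cF}\overline\Z_p$ be the $\Z_p$-algebra generated by the elements $(a_v(f))_f$ for almost all $v$. It is reduced, finite flat over $\Z_p$, and local with residue field $\F_p$. Let $\m$ be its maximal ideal, and let $I$ be the ideal generated by the $(a_v(f))_f-1-\N v$.

Put $K=\T[1/p]$, a product of fields. The $\rho_f$ are odd, so they assemble into a representation
\[
\rho=\sm abcd:G_F\to\GL_2(K),\qquad\rho(\tau)=\sm{-1}001 .
\]
By Chebotarev's theorem, $\Tr\rho$ takes values in $\T$, and $I$ is generated by the values of $\Tr\rho-1-\chi$. The identities
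\[
2a(g)=\Tr\rho(g)-\Tr\rho(\tau g),\qquad 2d(g)=\Tr\rho(g)+\Tr\rho(\tau g)
\]
show that $a$ and $d$ take values in $\T$ and that
\begin{equation}\label{eq: diagonal}
a\equiv\chi,\qquad d\equiv1\pmod I .
\end{equation}

Let $B$ and $C$ be the $\T$-modules generated by the values of $b$ and $c$. They are finitely generated. By irreducibility, each has non-zero image in every factor of $K$. The algebra $\T[\rho(G_F)]$ contains the idempotents $(1\pm\rho(\tau))/2$, so it equals $\sm{\T}{B}{C}{\T}$. Since $b(g)c(h)=a(gh)-a(g)a(h)$, we have $BC\subset I$.

\begin{lem}\label{lem: lines}
Let $v\mid p\n$. There is $y_v\in C$ such that the line spanned by $e_1+y_ve_2$ is $G_v$-stable. On $G_v$ we have
\begin{equation}\label{eq: line}
c=y_v(a-d)+y_v^2b .
\end{equation}
The character on the quotient by this line is $d-y_vb$. It is unramified if $v\mid p$ and trivial if $v\mid\n$.
\end{lem}

\begin{proof}
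By (G1) and (G3), over each factor of $K$ there is a stable line whose quotient character has the stated property and is residually trivial. Choose $g\in G_v$ with $\omega(g)\neq1$. By Hensel's lemma, the characteristic polynomial of $\rho(g)$ has a unique root $\xi\in1+\m$. The stable line is the image of $\rho(g)-\xi$. Since $a(g)-\xi$ is a unit, we may take $y_v=c(g)/(a(g)-\xi)$. The formulas follow by writing $\rho$ in the basis $e_1+y_ve_2$, $e_2$.
\end{proof}

\begin{prop}\label{prop: C}
\leavevmode
\begin{enumerate}
\item There is no Eisenstein newform of squarefree level with prime-to-$p$ part $\n$ and with $a_v=1$ for all $v\mid\n$.
\item If $\cF$ has level $\q\n$, then $C$ is generated by $c(\gamma_\q)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\psi:C/\m C\to\F_p$ be a linear functional. In case (2), assume that it kills $c(\gamma_\q)$. By Nakayama's lemma it suffices to prove that $\psi=0$. In case (1) this will contradict $C\neq0$.

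By \eqref{eq: diagonal}, $c_\psi=\omega^{-1}\cdot(\psi\circ c)$ is a cocycle with values in $\F_p(-1)$. It is unramified outside $\Sigma$; in case (2), this is because inertia at $\q$ acts through the pro-$p$ group generated by $\gamma_\q$. For $v\mid p\n$ we have $y_v^2B\subset\m C$, so \eqref{eq: line} gives $c_\psi=\psi(y_v)(1-\omega^{-1})$ on $G_v$. This is a coboundary. By Lemma \ref{lem: vanishing}, $c_\psi$ is a global coboundary. It vanishes at $\tau$, so it is zero, and hence $\psi=0$.
\end{proof}

\subsection{A basis adapted to $\q$}

\begin{prop}\label{prop: basis}
Suppose that $\cF$ has level $\q\n$ and that $(\q,\n)$ is not split. There is a basis of $K^2$ in which \eqref{eq: diagonal} holds, Lemma \ref{lem: lines} holds with $y_v\in\T$, and
\begin{enumerate}
\item $\T[\rho(G_F)]=\sm{\T}{I}{\T}{\T}$,
\item $\rho|_{G_\q}$ is lower triangular and $\rho(\gamma_\q)=\sm1011$.
\end{enumerate}
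Moreover, $a_\q(f)=\ep$ for all $f\in\cF$, and $\T/I$ is a quotient of $\Z/p^t$.
\end{prop}

\begin{proof}
We first show that $BC=I$. Modulo $BC$, the function $d$ is a character with pro-$p$ image. By Lemma \ref{lem: lines}, it is unramified outside $\q$ and trivial on $G_v$ for $v\mid\n$. Since $p\nmid h_F$, class field theory shows that it factors through
\[
\big((\cO_F/\q)^\times/\cO_F[1/\n]^\times\big)\otimes\Z_p .
\]
This group is trivial because $(\q,\n)$ is not split. So $d\equiv1$ and $a\equiv\chi$ modulo $BC$, which gives $I\subset BC$.

By Proposition \ref{prop: C}(2), $c(\gamma_\q)$ is a unit of $K$. After rescaling $e_1$, we may assume that $c(\gamma_\q)=1$. Then $C=\T$ and $B=I$, which is (1).

The operator $\mathcal N=\rho(\gamma_\q)-1$ has square zero, and $\mathcal Ne_1=ze_1+e_2$ with $z=a(\gamma_\q)-1\in I$. Replace $e_2$ by $\mathcal Ne_1$. This conjugates $\rho$ by a unit of $\sm{\T}{I}{\T}{\T}$, so it preserves (1) and \eqref{eq: diagonal}. Therefore the proof of Lemma \ref{lem: lines} applies in the new basis. The image of $\mathcal N$ is $G_\q$-stable, which gives (2).

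By (G1), we now have $a(\sigma_\q)=(a_\q(f))_f$ and $d(\sigma_\q)=a(\sigma_\q)\N\q$. Since $a(\sigma_\q)\equiv\ep\pmod\m$, every $a_\q(f)$ equals $\ep$. Then \eqref{eq: diagonal} gives $\ep\N\q-1\in I$. As $\T=\Z_p+I$, the last assertion follows.
\end{proof}

\section{Galois-theoretic implications of a congruence}\label{sec: necessary}

Throughout this section, $\cF$ has level $\q\n$, the pair $(\q,\n)$ is not split, and we use the basis of Proposition \ref{prop: basis}. We attach an element of the radical to each non-zero functional $\varphi:I/\m I\to\F_p$.

\subsection{The cochains attached to $\varphi$}\label{subsec: cochains}
A bar denotes reduction modulo $\m$. Define
\[
\beta=\varphi\circ b,\qquad c_0=\omega^{-1}\bar c,\qquad\delta=\varphi\circ(d-1).
\]
Comparing entries in $\rho(gh)=\rho(g)\rho(h)$ shows that $\beta$ and $c_0$ are cocycles with values in $\F_p(1)$ and $\F_p(-1)$, and that
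\begin{equation}\label{eq: delta}
\partial\delta=-c_0\smile\beta .
\end{equation}
We have $\beta|_{G_\q}=0$ and $c_0(\gamma_\q)=1$.

\begin{lem}\label{lem: u}
The cocycle $\beta$ is a Kummer cocycle of a non-zero element $u_\varphi\in E(\n)_\q$.
\end{lem}

\begin{proof}
Suppose that $\beta=x(\omega-1)$ with $x\in\F_p$. Then the $\T$-linear map
\[
(m_{ij})\mapsto\varphi(m_{12})-x(\bar m_{11}-\bar m_{22})
\]
vanishes on $\rho(G_F)$, and hence on $\sm{\T}{I}{\T}{\T}$. This forces $\varphi=0$. So the class $u_\varphi\in F^\times\otimes\F_p$ of $\beta$ is non-zero. It is trivial at $\q$ and unramified outside $\Sigma$.

The representation $\sm\omega\beta01$ is the quotient of the stable lattice $Ie_1\oplus\T e_2$ by $\ker(\varphi|_I)e_1\oplus\m e_2$. By (G2), it is finite flat at each $v\mid p$. By \cite{Ray}, its flat model is an extension of $\Z/p$ by $\mu_p$. Its Kummer class therefore comes from a unit of $F_v$. Now apply \eqref{eq: E}.
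\end{proof}

\subsection{Reciprocity}

\begin{prop}\label{prop: radical}
The element $u_\varphi$ lies in the radical of $\langle\ ,\ \rangle_\q$ on $E(\n)_\q$.
\end{prop}

\begin{proof}
Let $w\in E(\n)_\q$, and choose $\Phi\in C^1(G_\Sigma,\F_p(2))$ with $\partial\Phi=\beta\smile\kappa_w$. Then $\langle u_\varphi,w\rangle_\q=\Phi(\sigma_\q)$. By \eqref{eq: delta},
\[
\Psi=\delta\smile\kappa_w-c_0\smile\Phi
\]
is a $2$-cocycle with values in $\F_p(1)=\mu_p$. Its local invariants sum to zero. They vanish at the infinite places and at the primes not dividing $p\q\n$.

Let $v\mid p\n$, and regard $\bar y_v$ as a $0$-cochain in $\F_p(-1)$. By \eqref{eq: line}, $c_0=-\partial\bar y_v$ on $G_v$. Hence
\[
\Psi|_{G_v}=(\delta-\bar y_v\beta)\smile\kappa_w+\partial(\bar y_v\smile\Phi).
\]
Here $\delta-\bar y_v\beta=\varphi\circ(d-y_vb-1)$. By Lemma \ref{lem: lines}, this is zero if $v\mid\n$, and is an unramified homomorphism if $v\mid p$. In the second case $w$ is a unit at $v$, so it pairs trivially with unramified characters. Thus the invariant at $v$ is zero.

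It follows that the invariant at $\q$ is zero too. There, $\Psi=-c_0\smile\Phi$. The unramified subgroup of $H^1(G_\q,\F_p(2))$ is a line containing $\Phi|_{G_\q}$. Under local duality, its exact annihilator is the unramified subgroup of $H^1(G_\q,\F_p(-1))$. Since $c_0$ is ramified at $\q$, we conclude that $\Phi|_{G_\q}=0$.
\end{proof}

\begin{proof}[Proof of the ``only if'' direction of Theorem \ref{thm: main}]
Let $f$ be a newform as in the theorem. If $(\q,\n)$ is split, then it is degenerate by definition, and $a_\q(f)=1$ by \S\ref{subsec: galois}. Otherwise, take $\cF=\{f\}$. Proposition \ref{prop: basis} gives $a_\q(f)=\ep$. Since $I=BC\neq0$, there is a non-zero $\varphi$, and $u_\varphi$ is a non-zero element of the radical.
\end{proof}

\section{Constructing an Eisenstein newform}\label{sec: sufficient}

We now assume that $(\q,\n)$ is degenerate and prove that a newform exists. Put
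\[
(\fd,\fe)=\begin{cases}(\q\n,1)&\text{if }\ep=1,\\(\n,\q)&\text{if }\ep=-1.\end{cases}
\]
A totally definite quaternion algebra of discriminant $\fd$ exists exactly when $\ep=(-1)^r$.

\subsection{The definite case}
This is the argument of \cite{Mar,MW}.

\begin{prop}\label{prop: definite}
If $\ep=(-1)^r$, then there is an Eisenstein newform of level $\q\n$ with $a_v=1$ for all $v\mid\n$.
\end{prop}

\begin{proof}
By \eqref{eq: mass}, the mass of $Y=Y(\fd,\fe)$ has $p$-adic valuation $t\geq1$. So $\Z_p[Y]^0_{\mathrm{Eis}}\neq0$ by Lemma \ref{lem: disc}. This gives an Eisenstein newform of level $\n$ or $\q\n$ with $a_v=1$ for $v\mid\n$. Proposition \ref{prop: C}(1) excludes level $\n$.
\end{proof}

\subsection{Monodromy at an auxiliary prime}\label{subsec: monodromy}
For the rest of this section, suppose that $\ep=-(-1)^r$. Assume for a contradiction that there is no Eisenstein newform of level $\q\n$ with $a_v=1$ for all $v\mid\n$.

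Take $\ell$ as in Proposition \ref{prop: aux}. Let $J$ be the Jacobian of $X(\fd,\fe\ell)$, and put $V=(T_pJ)_{\mathrm{Eis}}$. Since $\ell$ is good, any Eisenstein newform of squarefree level divisible by $\ell$ has $a_\ell=1$. So Proposition \ref{prop: C}(1) applies at both levels $\n$ and $\n\ell$.

\begin{lem}\label{lem: two groups}
The module $(V/(\gamma_\q-1)V)_\tors$ is zero. The module $(V/(\gamma_\ell-1)V)_\tors$ is isomorphic to $\Z/p^t$ and is killed by $\mathcal I$.
\end{lem}

\begin{proof}
The edge sets in Proposition \ref{prop: graph} are as follows.
\[
\begin{array}{c|cc}
&\text{at }\q&\text{at }\ell\\\hline
\ep=1&Y(\n,\q\ell)&Y(\q\n\ell,1)\\
\ep=-1&Y(\q\n,\ell)&Y(\n\ell,\q)
\end{array}
\]
By \eqref{eq: mass}, up to $p$-adic units their masses are $(\N\q+\ep)(\N\ell+1)$ at $\q$ and $(\N\q-\ep)(\N\ell-1)$ at $\ell$. These have valuations $0$ and $t$.

Now apply Lemma \ref{lem: components}. Its hypothesis is needed only at $\q$ when $\ep=1$. In that case $Y'=Y(\n,\ell)$, and the hypothesis holds by Proposition \ref{prop: C}(1).
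\end{proof}

In particular, $V\neq0$. Let $\cF$ be the set of newforms that occur in $V$. Levels $\n$ and $\n\ell$ are impossible, and level $\q\n$ is excluded by assumption. So every $f\in\cF$ has level $\q\n\ell$.

We apply Sections \ref{sec: GMA} and \ref{sec: necessary} to $\cF$, with $\n\ell$ in place of $\n$. This is allowed because $(\q,\n\ell)$ is not split. The ring $\cH$ acts on $V$ through $\T$, and $\mathcal I$ maps onto $I$. Each $\rho_f$ occurs once, so we may identify $V[1/p]$ with $K^2$, equipped with the basis of Proposition \ref{prop: basis}.

\begin{prop}\label{prop: generator}
The element $x=b(\gamma_\ell)$ generates $I$.
\end{prop}

\begin{proof}
The lattice $V$ is stable under $\sm{\T}{I}{\T}{\T}$. Hence $V=V_1e_1\oplus V_2e_2$ for $\T$-lattices $V_1\subset V_2\subset K$. Since $\rho(\gamma_\q)-1=\sm0010$, we have
\[
(V/(\gamma_\q-1)V)_\tors=V_2/V_1 .
\]
So $V_1=V_2$ by Lemma \ref{lem: two groups}. Call this lattice $\Lambda$.

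Since $y_\ell\in\T$, we also have $V=\Lambda(e_1+y_\ell e_2)\oplus\Lambda e_2$. In this basis $\rho(\gamma_\ell)-1=\sm0x00$, and $x$ is a unit of $K$ by (G1). Therefore
\[
\Lambda/x\Lambda\cong(V/(\gamma_\ell-1)V)_\tors\cong\Z/p^t .
\]
Both $\Lambda$ and $\T$ are $\Z_p$-lattices in $K$, so $\#(\T/x\T)=\#(\Lambda/x\Lambda)=p^t$.

On the other hand, $\Lambda/x\Lambda$ is a $\T/I$-module of exponent $p^t$, so $\#(\T/I)\geq p^t$. As $x\in I$, this forces $x\T=I$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of the ``if'' direction of Theorem \ref{thm: main}]
By Proposition \ref{prop: definite}, it remains to contradict the assumption of \S\ref{subsec: monodromy}. By Proposition \ref{prop: generator}, there is a functional $\varphi:I/\m I\to\F_p$ with $\varphi(b(\gamma_\ell))=1$. The Kummer class of $u_\varphi$ is then ramified at $\ell$, so $u_\varphi\notin E(\n)$. But $u_\varphi$ lies in the radical of $E(\n\ell)_\q$ by Proposition \ref{prop: radical}. This contradicts the choice of $\ell$.
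\end{proof}

\section{The symbol is equidistributed}\label{sec: density}

In this section we fix $\n$ and let $\q$ vary.

\subsection{Formulation and proof}

\begin{thm}\label{thm: density}
If $\ep=(-1)^r$, then every pair $(\q,\n)$ is degenerate. If $\ep=-(-1)^r$, then among the primes with $\N\q\equiv\ep\pmod p$, those for which $(\q,\n)$ is degenerate have relative density
\[
1-\prod_{\substack{0<j\leq r\\ j\text{ odd}}}(1-p^{-j}).
\]
\end{thm}

\begin{proof}
Write $E=E(\n)$. If $\ep=(-1)^r$ and the pair is not split, then $E(\n)_\q$ has odd dimension. This proves the first assertion.

Choose Kummer cocycles $\kappa_u$ that depend linearly on $u\in E$, with no condition at $\q$. Choose $\Phi_{u,w}$ bilinearly with $\partial\Phi_{u,w}=\kappa_u\smile\kappa_w$. For $g\in G_\Sigma$ with $\omega(g)=\pm1$, define $\lambda_g\in E^*$ and $\Omega_g\in\bigwedge^2E^*$ by
\[
\lambda_g(u)=\kappa_u(g),\qquad\Omega_g(u,w)=\tfrac12\big(\Phi_{u,w}(g)-\Phi_{w,u}(g)\big).
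\]
They satisfy
\[
\lambda_{gh}=\lambda_g+\omega(g)\lambda_h,\qquad\Omega_{gh}=\Omega_g+\Omega_h-\tfrac12\omega(g)\,\lambda_g\wedge\lambda_h .
\]
These formulas define a group law on $\{\pm1\}\times E^*\times\bigwedge^2E^*$, and $g\mapsto(\omega(g),\lambda_g,\Omega_g)$ is a homomorphism to this group. It is surjective. Indeed, $\ker\omega$ maps onto $E^*$ by Kummer theory, its commutators give all the elements $\lambda\wedge\lambda'$, and $\omega(\tau)=-1$.

We claim that $\langle\ ,\ \rangle_\q$ is the restriction of $\Omega_{\sigma_\q}$ to $E(\n)_\q$. If $\ep=1$, then $E(\n)_\q=\ker\lambda_{\sigma_\q}$. For $u$ in this space $\kappa_u$ vanishes on $G_\q$, so the claim follows from Lemma \ref{lem: symbol}. If $\ep=-1$, we must first adjust the $\kappa_u$ by coboundaries. The resulting corrections to $\Phi_{u,w}$, given in the proof of Lemma \ref{lem: symbol}, vanish at $\sigma_\q^2$ because every Kummer cocycle of an element of $E$ does. Hence $2\langle\ ,\ \rangle_\q=\Omega_{\sigma_\q^2}=2\Omega_{\sigma_\q}$.

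By Theorem \ref{thm: main}, degeneracy does not depend on the choice of $G_\q$, so it is a condition on the conjugacy class of $\sigma_\q$. By Chebotarev's theorem, we may compute its density by taking $(\lambda,\Omega)$ uniformly at random. A random alternating form on $\F_p^{2k}$ is non-degenerate with probability $\prod_{i=1}^k(1-p^{1-2i})$.

If $\ep=-1$ and $r$ is even, then the pair is non-degenerate exactly when $\Omega$ is. If $\ep=1$ and $r$ is odd, then the pair is non-degenerate exactly when $\lambda\neq0$, which has probability $1-p^{-r}$, and $\Omega$ is non-degenerate on the $(r-1)$-dimensional space $\ker\lambda$. In both cases, the probability of non-degeneracy is the product in the statement.
\end{proof}

\end{document}
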